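\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\qi{\mathbf i}
\def\qj{\mathbf j}
\def\qk{\mathbf k}
\def\PSL{\textnormal{PSL}}
\def\PGL{\textnormal{PGL}}
\def\SL{\textnormal{SL}}
\def\SU{\textnormal{SU}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Non-injective incompressible surfaces from symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Louder \cite{Louder} and Calegari \cite{Calegari} showed that closed surface
groups have unfaithful, all loxodromic representations in $\PSL(2,\C)$ which
kill no simple loop. We give an elementary proof, with explicit matrices in
every genus $g\ge 2$. Incompressibility is read off from a second order Taylor
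expansion at the trivial representation.
\end{abstract}

\maketitle

This note gives a short proof of the following theorem. A homomorphism from a
surface group is {\em incompressible} if it kills no essential simple loop, and
{\em all loxodromic} if every nontrivial element of its image is loxodromic.

\begin{theorem}
Let $S$ be a closed oriented surface of genus $g\ge 2$. There is a homomorphism
$\pi_1(S)\to\PSL(2,\C)$ which is non-injective, incompressible and all
loxodromic. Given $k$, it can be chosen to kill no essential loop with at most
$k$ self-crossings.
\end{theorem}

Motivated by the simple loop conjecture, Minsky \cite{Minsky} asked whether an
incompressible representation must be injective. Cooper--Manning
\cite{Cooper_Manning} showed by a dimension count that it need not be. Louder
\cite{Louder} proved the Theorem using limit groups and actions on real trees.
Calegari \cite{Calegari} gave a shorter route to its first assertion. He maps the
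surface to an amalgam, expresses the Gromov--Thurston norm of its class through
stable commutator length, bounds the latter from below, and embeds the amalgam in
$\PSL(2,\C)$. Button \cite{Button} obtained a short example in genus $2$ from the
figure-eight knot group and embedding theorems going back to Shalen
\cite{Shalen}. The constructions of Mann \cite{Mann} and DeBlois--Gomez
\cite{DeBlois_Gomez} are elementary, but their non-injectivity comes from a
nonabelian triangular subgroup, so their images contain parabolics.

Louder and Calegari get an all loxodromic image by first constructing the image
as an abstract group and then representing it faithfully. Our main point is that
the image never has to be identified. We write down a path of representations in
$\SU(2)$ starting at the trivial one. Because $\SU(2)$ has no parabolics, the
path becomes all loxodromic at a generic complex time. Its initial velocity
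certifies incompressibility. Finally, the generators are symmetric matrices, so
the surface relation and one extra relation each cost a single scalar equation.
The first assertion of the Theorem is proved in Example~\ref{main_example}, using
only the classification of simple loops and basic complex analysis. The second
is a separate supplement, proved in Example~\ref{crossing_example}. We do not
address the additional results of \cite{Calegari} on norms, one-relator groups
and hyperbolic $4$-manifolds.

Several ingredients are familiar. Our certificate is an infinitesimal form of the
fact that simple loops survive in the $2$-step nilpotent quotient; see
Malestein--Putman \cite{Malestein_Putman}, and compare Livingston
\cite{Livingston}. Generic parameters are used in
\cite{Cooper_Manning,DeBlois_Gomez}, and excluding parabolics by means of a
compact form is standard for arithmetic groups. Reversing words by transposition
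is a version of the classical involution which inverts both generators of a
two-generator subgroup of $\SL(2,\C)$ (see \cite{Goldman}). That involution is
used to produce unfaithful representations of free groups in \cite{KKLOT}.

We identify the quaternions with $2\times 2$ complex matrices by
$$\qi=\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix},\qquad
\qj=\begin{pmatrix}0&\sqrt{-1}\\ \sqrt{-1}&0\end{pmatrix},\qquad
\qk=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The unit quaternions form $\SU(2)$. The imaginary ones form $\R^3$, and multiply
by the rule $XY=-X\cdot Y+X\times Y$. A {\em unitary path} for a group $\Gamma$
is a family of homomorphisms $\rho_s:\Gamma\to\SU(2)$, real analytic in $s$ on an
open interval about $0$, with $\rho_0$ trivial. The {\em kernel} of the path is
$\bigcap_s\ker\rho_s$.

\begin{proposition}[Complexification]
If $\Gamma$ is finitely generated, the kernel $K$ of any unitary path for
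$\Gamma$ is the kernel of an all loxodromic homomorphism $\Gamma\to\PSL(2,\C)$.
\end{proposition}
\begin{proof}
The matrix entries of the generators extend holomorphically to a disk about $0$
in $\C$. By the identity theorem we get, for each $s$ in the disk, a homomorphism
$\rho_s:\Gamma\to\SL(2,\C)$ which kills $K$.

Let $\gamma\notin K$. The function $\tr\rho_s(\gamma)$ equals $2$ at $s=0$. It is
not identically $2$, since the identity is the only element of $\SU(2)$ with
trace $2$. So it is an open map, and the set where it is real is closed and
nowhere dense. By Baire's theorem there is an $s$ for which $\tr\rho_s(\gamma)$
is non-real for every $\gamma\notin K$. A matrix with non-real trace is
loxodromic, and in particular is nontrivial in $\PSL(2,\C)$.
\end{proof}

Along a unitary path we can write $\rho_s(\gamma)=1+s\,\ell(\gamma)+O(s^2)$. The
{\em velocity} $\ell:\Gamma\to\R^3$ is a homomorphism, so it defines a
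$\Q$-linear map on $H_1(\Gamma;\Q)$.

\begin{proposition}[Certificate]
Let $\ell$ be the velocity of a unitary path for $\pi_1(S)$, and let $W$ be the
kernel of the $\Q$-linear map
$$\Lambda^2H_1(S;\Q)\to\R^3,\qquad u\wedge v\mapsto \ell(u)\times\ell(v).$$
If $\dim_\Q W\le 1$, the kernel of the path contains no essential simple loop.
\end{proposition}
\begin{proof}
The identity $xyx^{-1}y^{-1}=1+(xy-yx)x^{-1}y^{-1}$ gives
$$\rho_s([u,v])=1+2s^2\,\ell(u)\times\ell(v)+O(s^3).$$
Suppose the path kills an essential simple loop. By the classification of
surfaces \cite[\S1.3]{Farb_Margalit}, there are standard generators
$\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ in which this loop, suitably oriented,
is $\alpha_1$ or $\prod_{p\le h}[\alpha_p,\beta_p]$ with $0<h<g$. In the first
case put $h=1$. In both cases the path kills $\prod_{p\le h}[\alpha_p,\beta_p]$,
and it also kills $\prod_{p\le g}[\alpha_p,\beta_p]=1$. The coefficients of $s^2$
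show that $W$ contains the two independent vectors
$\sum_{p\le h}\alpha_p\wedge\beta_p$ and $\sum_{p\le g}\alpha_p\wedge\beta_p$, a
contradiction.
\end{proof}

It remains to produce relations. A quaternion is a symmetric matrix exactly when
its $\qk$-coordinate is zero. Taking transposes, we see that
\begin{equation}\label{reversal}
y_1\cdots y_m=y_m\cdots y_1\quad
\text{whenever $y_1,\dots,y_m$ and $y_1\cdots y_m$ are symmetric.}
\end{equation}

\begin{proposition}[Relation]
The symmetric quaternions
$$a=1+\frac{2s}{1-2s^2}\,\qi+s\,\qj,\qquad b=1-s\,\qi-s\,\qj$$
satisfy $ab^3a^2b=ba^2b^3a$.
\end{proposition}
\begin{proof}
Write $a=1+A$ and $b=1+B$, and put $P=|A|^2$, $Q=|B|^2$, $T=A\cdot B$. Every
quaternion satisfies $y^2=2\,\textnormal{Re}(y)\,y-|y|^2$. Hence
$$a^2=2a-(1+P),\qquad b^3=(3-Q)b-2(1+Q),$$
and modulo the linear space of symmetric quaternions we have
$a^2b\equiv ab^2\equiv 2ab$ and $abab\equiv 2(1-T)ab$. Therefore
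\begin{align*}
ab^3a^2b&=(3-Q)\bigl(2abab-(1+P)ab^2\bigr)-2(1+Q)\bigl(2a^2b-(1+P)ab\bigr)\\
&\equiv-4\bigl((1-Q)P+(3-Q)T+2Q\bigr)\,ab\\
&=-4\bigl((A+B)\cdot((1-Q)A+2B)\bigr)\,ab.
\end{align*}
This is zero, since $A+B$ is a multiple of $\qi$ and $(1-Q)A+2B$ is a multiple of
$\qj$. Now apply \eqref{reversal}.
\end{proof}

We can now write down the representations.

\begin{example}\label{main_example}
Put $n=2g$. Gluing opposite sides of a $4g$-gon gives the presentation
$$\pi_1(S)=\langle x_1,\dots,x_n\;|\;x_1x_2\cdots x_n=x_n\cdots x_2x_1\rangle.$$
Let $X_1=2\qi+\qj$ and $X_2=-\qi-\qj$ be the derivatives of $a$ and $b$ at $s=0$.
Choose $X_3,\dots,X_n\in\R\qi+\R\qj$ whose $2n-4$ coordinates are algebraically
independent over $\Q$, and write $X_p\times X_q=m_{pq}\qk$. As polynomials in
these coordinates, the $m_{pq}$ with $p<q$ are linearly independent. Indeed,
$m_{12}=-1$; for $q\ge3$ the pair $m_{1q},m_{2q}$ are independent linear forms in
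$X_q$; and each remaining $m_{pq}$ is a nonzero bilinear form in $X_p$ and $X_q$.

Consider the symmetric quaternions
$$y_1=a,\qquad y_2=b,\qquad y_p=1+sX_p\quad(2<p<n),\qquad y_n=1+\lambda sX_n.$$
The $\qk$-coordinate of $y_1\cdots y_n$ has the form
$s^2(D_0(s)+\lambda D_1(s))$, where $D_0$ and $D_1$ are rational functions whose
values at $0$ are
$$d_0=\sum_{p<q<n}m_{pq}\ne0,\qquad d_1=\sum_{p<n}m_{pn}\ne0.$$
Set $\lambda=-D_0(s)/D_1(s)$. By \eqref{reversal} the $y_p$ satisfy the surface
relation, so $\rho_s(x_p)=y_p/|y_p|$ defines a unitary path for small $s$. Its
velocity takes $x_p$ to $X_p$ for $p<n$, and takes $x_n$ to $-(d_0/d_1)X_n$.

The kernel of this path is nontrivial. By the Relation Proposition,
$x_1x_2^3x_1^2x_2$ and $x_2x_1^2x_2^3x_1$ have the same image for all $s$. They
are distinct in $\pi_1(S)$, as one sees from the homomorphism to the free group
$\langle x,y\rangle$ which sends $(x_1,\dots,x_n)$ to $(x,y,x,1,\dots,1)$.

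To apply the Certificate Proposition, let
$\sum_{p<q}c_{pq}\,x_p\wedge x_q\in W$. This says that
\begin{equation}\label{identity}
d_1\sum_{p<q<n}c_{pq}m_{pq}=d_0\sum_{p<n}c_{pn}m_{pn}.
\end{equation}
By algebraic independence this is an identity of polynomials, so we may
substitute $X_1+\dots+X_{n-1}$ for $X_n$. The substitution makes $d_1$ zero and
leaves $d_0$ unchanged, and we obtain
$\sum_{p<q<n}(c_{pn}-c_{qn})m_{pq}=0$. So the $c_{pn}$ have a common value $c$.
Now \eqref{identity} reads $\sum_{p<q<n}c_{pq}m_{pq}=c\,d_0$, so every $c_{pq}$
equals $c$. Thus $\dim_\Q W\le1$, and the kernel of the path contains no
essential simple loop.

The Complexification Proposition now gives a non-injective, incompressible, all
loxodromic homomorphism. This proves the first assertion of the Theorem.
\end{example}

\begin{example}
In Example~\ref{main_example} a suitable complex time can be named explicitly.
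Let $L\subset\R$ be the field generated by the coordinates of the $X_p$, and let
$z$ be any complex number whose real and imaginary parts are algebraically
independent over $L$. The coordinates of the $y_p$ lie in $L(s)$, so setting
$s=z$ in the matrices $y_p$ gives a homomorphism to $\PGL(2,\C)=\PSL(2,\C)$ which
kills the kernel of the path. For any element outside that kernel, $\tr^2/\det$
is a nonconstant function $\phi\in L(s)$, as in the proof of the Complexification
Proposition. Since $z$ and $\bar z$ are algebraically independent over $L$, we
have $\phi(z)\ne\phi(\bar z)=\overline{\phi(z)}$, so the element is loxodromic.

By the Lindemann--Weierstrass theorem, the numbers $e^{\sqrt p}$ for $p$ prime
are algebraically independent. So in genus $2$ one can take
$$X_3=e^{\sqrt2}\qi+e^{\sqrt3}\qj,\qquad X_4=e^{\sqrt5}\qi+e^{\sqrt7}\qj,\qquad
z=e^{\sqrt{11}}+\sqrt{-1}\,e^{\sqrt{13}},$$
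and similarly in every genus.
\end{example}

\begin{example}\label{crossing_example}
Fix $k$. We build a unitary path whose kernel is nontrivial and contains no
essential loop with at most $k$ self-crossings. By the Complexification
Proposition, this proves the second assertion of the Theorem. The idea of
exploiting the finite mapping class group of a pair of pants comes from the genus
$2$ case of \cite{Louder}. We also need a leading term argument, of the kind used
in \cite{Baumslag,Shalen}:

\smallskip
$(*)$ {\em Let $Y_1,\dots,Y_m\in\R^3$ be nonzero, with $m\ge1$ and no two
consecutive vectors parallel. Then $e^{tY_1}\cdots e^{tY_m}$ takes any given
value only on a discrete set of $t\in\R$.}
\smallskip

To see this, write $e^{tY_r}=e^{\sqrt{-1}\,t|Y_r|}E_r+e^{-\sqrt{-1}\,t|Y_r|}(1-E_r)$,
where $E_r$ is orthogonal projection to an eigenline of $Y_r$. Consecutive lines
are not orthogonal, since otherwise $Y_r$ and $Y_{r+1}$ would share both
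eigenlines and be parallel. So the coefficient $E_1\cdots E_m$ of the highest
frequency is nonzero, and the product is a nonconstant analytic function of $t$.

Let $\Pi$ be a pair of pants, with $\pi_1(\Pi)=F=\langle x,y\rangle$ and boundary
elements $c_1,c_2,c_3$. An arc from boundary $p$ to boundary $q$ determines a
double coset $\langle c_p\rangle u\langle c_q\rangle$, and hence the conjugacy
class of $[c_p,uc_qu^{-1}]$. Since $F$ is free, this commutator is trivial only
if $p=q$ and $u\in\langle c_p\rangle$, that is, only if the arc is inessential.
Up to homeomorphism, $\Pi$ contains finitely many generic loops and proper arcs
with at most $k$ double points. Its mapping class group is finite, so the same is
true up to isotopy, with endpoints free to slide along the boundary. Hence there
is a finite set $R\subset F-\{1\}$ which represents, up to conjugacy, all such
essential loops (including the $c_p$) and the commutators of all such essential
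arcs.

For small $s$, write $a/|a|=e^{U(s)}$ and $b/|b|=e^{V(s)}$ with $U(0)=V(0)=0$.
Since $U'(0)=X_1$ and $V'(0)=X_2$, we can fix a small $s_0>0$ for which $U(s_0)$
and $V(s_0)$ are linearly independent. For a positive integer $N$, define a
unitary path for $F$ by
$$\sigma_s(x)=e^{U(s)/N},\qquad \sigma_s(y)=e^{V(s)/N},\qquad |s|<2s_0.$$
Its kernel is nontrivial, by the Relation Proposition applied to the images of
$x^N$ and $y^N$. Apply $(*)$ to the syllables of each word in $R$, with $t=1/N$.
It shows that for large $N$ no element of $R$ is killed by $\sigma_{s_0}$. For
large $N$ the $\sigma_s(c_p)$ also stay near $1$, so
$\sigma_s(c_p)=e^{C_p(s)}$ with $C_p$ analytic and $C_p(0)=0$. Fix such an $N$.

Attach a torus to each boundary circle of $\Pi$ along a longitude. The resulting
space $Z$ has fundamental group
$\langle F,t_1,t_2,t_3\;|\;[t_p,c_p]=1\rangle$. For any real $\tau$, our path
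extends to this group by $\sigma_s(t_p)=e^{\tau C_p(s)}$. Build $S$ from $2g-2$
copies of $\Pi$, arranged in a cycle with alternating orientations. Neighbors are
joined by annuli between corresponding boundary circles, alternately along
circle $1$ and along both circles $2$ and $3$. Let $f:S\to Z$ be the identity on
each copy of $\Pi$, and wrap each annulus once around the corresponding torus.
Then $\rho_s=\sigma_s\circ f_*$ is a unitary path for $\pi_1(S)$. Its kernel is
nontrivial, because each copy of $\Pi$ is $\pi_1$-injective in $S$.

Give $S$ a hyperbolic metric in which the cores of the annuli are geodesic, and
let $\delta$ be a primitive closed geodesic with at most $k$ self-crossings
(counted as pairs of strands). If $\delta$ crosses no core, then $f_*(\delta)$ is
conjugate to an element of $R$, so $\rho_{s_0}(\delta)\ne1$. Otherwise the cores
cut $\delta$ into essential arcs with at most $k$ self-crossings each. Then
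$f_*(\delta)$ is conjugate to $u_1t_{p_1}^{\pm1}\cdots u_mt_{p_m}^{\pm1}$, where
the $u_r\in F$ represent these arcs. With $v_r=\sigma_{s_0}(u_1\cdots u_r)$, the
image of this word under $\sigma_{s_0}$ is
$$e^{\tau Y_1}\cdots e^{\tau Y_m}\,v_m,\qquad
Y_r=\pm\, v_r\,C_{p_r}(s_0)\,v_r^{-1}.$$
No $Y_r$ is zero, since $\sigma_{s_0}(c_p)\neq1$. If $Y_{r-1}$ and $Y_r$ were
parallel, $\sigma_{s_0}$ would kill $[c_{p_{r-1}},u_rc_{p_r}u_r^{-1}]$, which is
conjugate to an element of $R$. So $(*)$ applies. Choosing $\tau$ outside a
countable set, we get $\rho_{s_0}(\delta)\ne1$ for all such $\delta$ at once.

Finally, let $\gamma$ be any essential loop with at most $k$ self-crossings. It
is homotopic to a power of a primitive closed geodesic $\delta$, and $\delta$
also has at most $k$ self-crossings. Indeed, the self-crossings of $\delta$
correspond to the $\pi_1(S)$-orbits of pairs of lifts of $\delta$ with linked
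endpoints at infinity. Lifts of $\gamma$ which follow such a pair must meet, and
different orbits give different self-crossings of $\gamma$. Thus $\delta$ is not
in the kernel of the path. The quotient of $\pi_1(S)$ by this kernel is
torsion-free, by the Complexification Proposition, so $\gamma$ is not in the
kernel either.
\end{example}

\end{document}
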